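# The ensemble Kalman filter approximates the nonlinear Bayesian filter over long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the standard perturbed-observation ensemble Kalman filter (EnKF), without inflation, with the true filtering distribution of a nonlinear, partially observed, possibly chaotic system. Suppose the noise has size $\varepsilon$ and the tangent dynamics is detectable and stabilizable. We prove that the error, measured on the scale of the posterior itself, is $O(\varepsilon+N^{-1/2})$ for exponentially long times, with constants independent of the state dimension. The bound holds for all time if the observations are accurate enough, and an analogous all-time bound holds for near-linear dynamics. The rate is optimal, and in general the exponential horizon cannot be removed.

## 1. Introduction

Law, Tembine and Tempone [1] bounded the distance between the EnKF and the true filter over a fixed number of assimilation steps, with a constant exponential in that number. They identified accurate observations and approximate linearity as two reasons why the error should stay small. They posed the problem of making this rigorous and extending it to long time horizons.

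The best previous results fall into three groups.

* **Nonlinear dynamics, finite horizon.** Carrillo, Hoffmann, Stuart and Vaes [2] treat the mean-field EnKF when the true filter is nearly Gaussian. Calvello, Monmarché, Stuart and Vaes [3] treat the finite ensemble for near-linear dynamics. Their constants depend on the horizon.
* **Linear dynamics, all time.** See Del Moral and Tugaut [4] in continuous time and Del Moral and Horton [5] in dimension one. Del Moral, Nasri and Rémillard [6] control covariances and gains when the ensemble size exceeds the dimension. Cheng, Sanz-Alonso and Waniorek [7] treat square-root filters with noise-free dynamics. Hoffmann, Park and Stuart [8] treat the mean-field filter with non-Gaussian initial data.
* **Nonlinear dynamics, all time, tracking only.** The papers [9, 10, 11] bound the distance from the ensemble to the signal, using inflation or full observations. They do not compare the ensemble with the posterior.

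To my knowledge, this paper gives the first long-time comparison of the EnKF with the true filter for nonlinear dynamics. It covers both mechanisms proposed in [1].

An intermediate result is a time-uniform Gaussian approximation of the true filter (Theorem 3). Its predecessors include Picard's small-noise analysis of the extended Kalman filter [12], and [13] for deterministic dynamics.

## 2. Setting and results

We write $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert–Schmidt norms, $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, and $W_2$ for the Wasserstein distance.

### The model

The signal $X_n\in\mathbb R^d$ and the observations $Y_n\in\mathbb R^m$ satisfy
$$X_n=F(X_{n-1})+\varepsilon\big(B(X_{n-1})\xi_n+r_n\big),\qquad Y_n=HX_n+\varepsilon\eta_n .$$
Let $Y_0$ be a random element representing any initial information. Put $\mathcal Y_n=\sigma(Y_0,\dots,Y_n)$. The true filter is $\pi_n=\mathrm{Law}(X_n\mid\mathcal Y_n)$.

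The EnKF has $N\ge2$ members. It starts from $v_0^i=z_0+\varepsilon P_0^{1/2}\xi_0^i$, where $z_0$ is $\mathcal Y_0$-measurable, and evolves by
$$\hat v^i_n=F(v^i_{n-1})+\varepsilon\big(B(v^i_{n-1})\xi^i_n+r^i_n\big),\qquad v_n^i=\hat v_n^i+K_n^N\big(Y_n+\varepsilon\eta_n^i-H\hat v_n^i\big).$$
Here $K^N_n=\hat P^N_nH^\top(H\hat P^N_nH^\top+\varepsilon^2I)^{-1}$, and $\hat P^N_n=\operatorname{Cov}(\hat v_n)$ is the empirical covariance, normalized by $1/N$. Put $\mu_n^N=N^{-1}\sum_i\delta_{v_n^i}$.

All the $\xi$'s and $\eta$'s are standard Gaussian. The remainders are
$$r_n=r(X_{n-1},\xi_n,\upsilon_n),\qquad r^i_n=\tilde r(v^i_{n-1},\xi_n^i,\upsilon_n^i),$$
where the $\upsilon$'s are auxiliary uniform variables. All these noises are independent of each other and of $(X_0,Y_0)$. The remainders allow for non-Gaussian transitions and nonsmooth perturbations. They also allow model error, since $r$ and $\tilde r$ may differ.

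### Hypotheses

Fix $L\ge1$ and $\alpha\in(0,1)$.

**(R) Regularity.** The quantities $m$, $\|H\|$, $\|DF(x)\|$, $\|B(x)\|_{HS}$ and $\operatorname{tr}P_0$ are at most $L$. The maps $DF$ and $B$ are $\ell$-Lipschitz in these norms. For some $\delta\in[0,1]$ and all $n$, $x$ and $p\ge1$,
$$\mathbb Ee^{|r_n|/\delta}\le2,\qquad \mathbb Ee^{|\tilde r(x,\xi,\upsilon)|/\delta}\le2,\qquad\|X_0-z_0\|_p\le\varepsilon L(\sqrt p+\delta p).$$
The case $\delta=0$ means $r=\tilde r=0$.

Let $\mathcal U$ be a Borel set containing $z_0$ and every point within distance $1/(L\ell)$ of $F(\mathcal U)$. It may be a trapping region or all of $\mathbb R^d$.

**(S) Stabilizability.** There are a norm $|\cdot|_*$ with $L^{-1}|u|\le|u|_*\le L|u|$, and Borel matrices $W(x)$ with $\|W(x)\|\le L$, such that
$$|(DF(x)-B(x)W(x))u|_*\le\alpha|u|_*\qquad(x\in\mathcal U).$$
This is automatic if the noise is uniformly nondegenerate.

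**(D) Detectability.** For some integer $\tau\le L$, the iterates $F^k$ satisfy
$$|DF^\tau(x)u|\le\tfrac14|u|+L\sum_{k=1}^\tau|H\,DF^k(x)u|\qquad(x\in\mathcal U).$$
In words, every infinitesimal perturbation is damped or observed.

For affine $F$ and constant $B$, these are the classical conditions for stability of the Kalman filter. The all-time results use stronger ones.

**(G) Global detectability.** We have $\mathcal U=\mathbb R^d$, and some matrix $G$ with $\|G\|\le L$ satisfies $\|(I-GH)DF(x)\|\le\alpha$ for all $x$.

This is a form of the squeezing property used in [11, 14]. It implies (D) with a larger $L$. By a linear change of coordinates, it may be checked in any Hilbert norm.

**(A) Accurate observations.** Condition (G) holds, and
$$\alpha+\frac{\sigma\,\sup_x\|H\,DF(x)\|}{\sqrt{(1-\alpha^2)(1+\lambda)}}\le1-\frac1L,$$
where
$$\sigma^2=\sup_x\|(I-GH)B(x)\|_{HS}^2+\|G\|_{HS}^2,\qquad \lambda=\inf_x\lambda_{\min}\big(HB(x)B(x)^\top H^\top\big).$$

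### The metric

The posterior has width of order $\varepsilon$, so we compare distributions on that scale:
$$d_\varepsilon(\mu^N_n,\pi_n)=\sup_f\|\mu_n^N(f)-\pi_n(f)\|_2 .$$
The supremum is over $f=f(Y_0,\dots,Y_n;x)$ that are bounded by $1$ and $\varepsilon^{-1}$-Lipschitz in $x$. For $\varepsilon\le1$ this dominates the metric of [1]. Merely tracking the signal to within $O(\varepsilon)$ does not make $d_\varepsilon$ small.

Put
$$\kappa=\varepsilon\ell+\delta,\qquad\theta=\kappa+N^{-1/2},\qquad\Delta=\varepsilon^{-1}\big\|W_2\big(\pi_0,\mathcal N(z_0,\varepsilon^2P_0)\big)\big\|_2 .$$
Thus $\Delta=0$ for a correctly specified Gaussian prior. Outside the examples, the constants $C,c>0$ and $\rho\in(0,1)$ depend **only on $L$ and $\alpha$**. Given these, they do not depend on $d,n,N,\varepsilon,\ell$ or $\delta$.

### Results

**Theorem 1 (exponentially long times).** Under (R), (S) and (D), for all $n$,
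$$d_\varepsilon(\mu_n^N,\pi_n)\le C(\theta+\rho^n\Delta)+C\sqrt{(n+1)\big(Ne^{-c/\kappa^2}+e^{-cN}\big)} .$$

For example, take a fixed smooth model with $\delta=O(\varepsilon)$, $\Delta=0$ and $N\asymp\varepsilon^{-2}$. The error is then $O(\varepsilon)$ up to a time exponential in $\varepsilon^{-2}$.

**Theorem 2 (all times).** Assume (R), (S) and (G). If either $\ell=0$ or (A) holds, then for all $n$,
$$d_\varepsilon(\mu_n^N,\pi_n)\le C\big(\varepsilon\ell+\delta+N^{-1/2}+\rho^n\Delta\big).$$

The case $\ell=0$, $\varepsilon=1$ includes the near-linear models of [3] whose linear part is detectable: affine dynamics plus a bounded perturbation of size $O(\delta)$, with linear observations. Whenever the EnKF converges to its mean-field limit at fixed $n$, as in [1, 15], letting $N\to\infty$ also bounds the mean-field bias uniformly in time.

**Theorem 3 (the true filter stays nearly Gaussian).** Assume (R), (S) and (G). Let $\gamma_n$ be the Gaussian law produced by the Kalman filter linearized along the 3DVar estimate
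$$z_n=(I-GH)F(z_{n-1})+GY_n.$$
Then $\|W_2(\pi_n,\gamma_n)\|_2\le C\varepsilon(\kappa+\rho^n\Delta)$ for all $n$.

**Corollary 4 (restarts).** Assume (R), (S), (G), $\theta\le\frac12$ and $\log N\le c/\kappa^2$. Let $n_0=\lceil C\log(1/\theta)\rceil$. Run two EnKFs, and at multiples of $n_0$ restart them alternately by setting all members equal to the 3DVar estimate. At every time $n\ge n_0$, the older ensemble has error at most $C\theta$.

**Theorem 5 (sharpness).** There are smooth scalar models satisfying (R), (S) and (G), with $\delta=\Delta=0$, that have the following properties.

1. In one model, which also satisfies (A), $d_\varepsilon(\mu_1^N,\pi_1)\ge c(\varepsilon+N^{-1/2})$ for all $N$ and all small $\varepsilon$.
2. In another, $d_\varepsilon(\mu^N_n,\pi_n)\to2$ as $\varepsilon\to0$, for $N=\lceil\varepsilon^{-3}\rceil$ and $n=\lceil e^{0.503/\varepsilon^2}\rceil$.

Since $2$ is the largest possible value of $d_\varepsilon$, the last term of Theorem 1 cannot be dropped, even under (G).

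Section 9 verifies the hypotheses for the diffusions of [1] and for partially observed Lorenz models. The results have three main limitations. The error is averaged over the data. The constants depend on the number of observations and on the trace of the noise covariance. Condition (S) excludes chaotic dynamics with no model noise.

**Normalization.** Dividing states and observations by $\varepsilon$ replaces $(\varepsilon,\ell)$ by $(1,\varepsilon\ell)$ and preserves the hypotheses. In Sections 3–7 we therefore take $\varepsilon=1$, so that $\kappa=\ell+\delta$. Since $d_1\le2$, in proving Theorems 1 and 2 we may assume that $\theta$ is below any fixed constant.

Let $\mathcal F_n$ be generated by $(X_0,Y_0)$ and all noises up to time $n$, with $\mathcal F_{-1}=\sigma(X_0,Y_0)$.

## 3. Linear estimates

For $P\succeq0$ define
$$\mathcal K(P)=PH^\top(HPH^\top+I)^{-1},\quad\mathcal J(K,P)=(I-KH)P(I-KH)^\top+KK^\top,\quad\mathcal A(P)=\mathcal J(\mathcal K(P),P).$$
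We use the standard identities
$$\mathcal J(K,P)=\mathcal A(P)+(K-\mathcal K(P))(HPH^\top+I)(K-\mathcal K(P))^\top,\tag{1}$$
$$\mathcal K(P)=\mathcal A(P)H^\top,\qquad\mathcal A(P)-\mathcal A(P')=(I-\mathcal K(P)H)(P-P')(I-\mathcal K(P')H)^\top.\tag{2}$$
In particular, $\|\mathcal K(P)\|_{HS}^2\le\operatorname{tr}\mathcal A(P)\le\operatorname{tr}P$.

Given a sequence $(z_n)$, let $A_n,B_n,W_n$ be the values of $DF,B,W$ at $z_{n-1}$. Put
$$F_n(x)=F(z_{n-1})+A_n(x-z_{n-1}),\qquad\mathcal R_n(P)=\mathcal A(A_nPA_n^\top+B_nB_n^\top),$$
and $\mathcal R_{k,n}=\mathcal R_n\circ\dots\circ\mathcal R_{k+1}$.

Let $\gamma_n$ be the Kalman filter with coefficients $(F_n,B_n,H)$, started from $\mathcal N(z_0,P_0)$. Its covariance is $P_n=\mathcal R_{0,n}(P_0)$. Write $K_n$ for its gain and $M_n=(I-K_nH)A_n$.

Call $(z_n)$ *admissible* if (G) holds, or if (D) holds and $\ell|z_n-F(z_{n-1})|\le c_0$ for all $n$. The constant $c_0\le1/L$ is fixed in the next proof. Admissible sequences stay in $\mathcal U$.

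The following is a dimension-free form of classical Kalman filter stability; compare [16].

**Lemma 6.** For admissible sequences, and all $P,P'\succeq0$,
$$\|\mathcal R_{k,n}(P)-\mathcal R_{k,n}(P')\|\le C\rho^{n-k}(1+\operatorname{tr}P)(1+\operatorname{tr}P')\|P-P'\|.\tag{3}$$
Moreover $\operatorname{tr}P_n+\|K_n\|\le C$, and there are norms $|\cdot|_{(n)}$ such that
$$c|x|\le|x|_{(n)}\le C|x|,\qquad|M_nx|_{(n)}\le\rho|x|_{(n-1)}.$$

*Proof.* **Step 1: trace bound.** Fix $k$ and write $\Phi_j=A_{k+j}\cdots A_{k+1}$. We claim that
$$|\Phi_\tau u|\le\tfrac12|u|+L\sum_{j=1}^\tau|H\Phi_ju|.$$
Under (D), we have $\|\Phi_j-DF^j(z_k)\|\le Cc_0$ for $j\le\tau$, so the claim holds for small $c_0$. Under (G), iterate $|\Phi_ju|\le\alpha|\Phi_{j-1}u|+L|H\Phi_ju|$ and choose $\tau$ with $\alpha^\tau\le\frac14$. This also shows that (G) implies (D).

Let $Ou=(H\Phi_ju)_{j=1}^\tau$. Then $|\Phi_\tau u|^2\le\frac12|u|^2+C|Ou|^2$. Extending the contraction $(u/\sqrt2,\sqrt C\,Ou)\mapsto\Phi_\tau u$ to the whole space gives
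$$\Phi_\tau=D+\Gamma O,\qquad\|D\|^2\le\tfrac12,\quad\|\Gamma\|\le C.$$

Consider the centered linear model whose state $x_k$ has covariance $P$. Estimate $x_{k+\tau}$ by applying $\Gamma$ to the next $\tau$ observations. The error is $Dx_k$ plus independent noise with second moment at most $C$. Optimality of the Kalman filter gives $\operatorname{tr}\mathcal R_{k,k+\tau}(P)\le\frac12\operatorname{tr}P+C$. Since also $\operatorname{tr}\mathcal R_j(P)\le L^2(1+\operatorname{tr}P)$,
$$\operatorname{tr}\mathcal R_{k,n}(P)\le C+C2^{-(n-k)/\tau}\operatorname{tr}P.\tag{4}$$
In particular, $\operatorname{tr}P_n+\|K_n\|\le C$.

**Step 2: contraction.** Let $Q_j=\mathcal R_{k,j}(P)$. Within this step, $K_j$ and $M_j$ refer to this flow. Define
$$V_j(x)=\min\{|w|^2+\Lambda|b|_*^2:\ x=Q_j^{1/2}w+b\}.$$
Given $x=Q_{j-1}^{1/2}w+b$ and $t\in[0,1]$, put
$$b'=b+tQ_{j-1}^{1/2}w,\qquad b''=(A_j-B_jW_j)b'.$$
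The block matrix $\Theta=[M_jQ_{j-1}^{1/2},\ (I-K_jH)B_j,\ K_j]$ satisfies $\Theta\Theta^\top=Q_j$, and
$$M_jx=\Theta\big((1-t)w,\ W_jb',\ -Hb''\big)+b''.$$
Any vector $\Theta u$ can be written as $Q_j^{1/2}w'$ with $|w'|\le|u|$. Hence
$$V_j(M_jx)\le(1-t)^2|w|^2+(C+\Lambda\alpha^2)|b'|_*^2.$$
Fix $\Lambda$ so that $C+\Lambda\alpha^2\le\Lambda\alpha$. Young's inequality then gives
$$V_j(M_jx)\le(1-t+Ct^2\|Q_{j-1}\|)|w|^2+\sqrt\alpha\,\Lambda|b|_*^2 .$$
Taking $t=0$ shows that $V_j(M_jx)\le V_{j-1}(x)$ always. For a fixed constant $C_0$, taking $t$ small shows that $V_j(M_jx)\le\rho^2V_{j-1}(x)$ whenever $\operatorname{tr}Q_{j-1}\le C_0$.

Choose $C_0$ large. By (4), the condition $\operatorname{tr}Q_{j-1}\le C_0$ holds at all times along $(P_n)$. For general $P$ it holds after $C+\tau\log_2(1+\operatorname{tr}P)$ steps. Also,
$$\frac{c|x|^2}{1+\|Q_j\|}\le V_j(x)\le C|x|^2.$$
Along $(P_n)$, the norms $|x|_{(n)}=V_n(x)^{1/2}$ therefore have the stated properties.

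For general $P$, enlarge $\rho$ so that $\rho\ge\max(\alpha,2^{-1/(2\tau)})$. Then $\|M_n\cdots M_{k+1}\|\le C(1+\operatorname{tr}P)\rho^{n-k}$. Iterating (2) gives (3). ∎

For any gain $K$, define
$$\Psi_{n,K}(e)=(I-KH)\big(F(z_{n-1}+e)-F(z_{n-1})\big).$$
Its derivative differs from $M_n$ by at most $C(\|K-K_n\|+\ell|e|)$. Hence
$$|\Psi_{n,K}(e)-\Psi_{n,K}(e')|_{(n)}\le\big(\rho+C\|K-K_n\|+C\ell\max(|e|,|e'|)\big)\,|e-e'|_{(n-1)}.\tag{5}$$

**Choice of linearization points.** Put $\iota_0=0$ and
$$\iota_n=Y_n-HF(z_{n-1}),\qquad z_n=F(z_{n-1})+G_n\iota_n.$$
For Theorems 2 and 3, take $G_n=G$. For Theorem 1, take $G_n=K_n\mathbf 1\{\ell|K_n\iota_n|\le c_0\}$. In both cases $z_n$ is $\mathcal Y_n$-measurable, and the sequence is admissible for every data path.

## 4. The true filter is nearly Gaussian

Iterating a Lipschitz bound for Bayes' rule loses a constant factor at each step. We instead use relative entropy, which conditioning does not increase on average [17]. We combine it with a transport cost, in the spirit of shifted divergences [18].

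We need two facts about the relative entropy $\mathrm{KL}$.

**(E1)** Let $\gamma$ be Gaussian with covariance $P$, and suppose $\mathrm{KL}(\nu|\gamma)<\infty$. There is a coupling $(U,V)$ of $\nu$ and $\gamma$ such that, for $t\in[0,1]$,
$$\mathbb E|U-V|^2\le2\|P\|\,\mathrm{KL}(\nu|\gamma),\qquad\mathrm{KL}\big(\mathrm{Law}((1-t)U+tV)\,\big|\,\gamma\big)\le(1-t)\mathrm{KL}(\nu|\gamma).$$
These are Talagrand's inequality [19] and McCann's displacement convexity [20], for the optimal coupling after whitening $\gamma$ on its support. Optimal couplings can be chosen measurably [21, Cor. 5.22].

**(E2)** If $\xi$ is standard Gaussian and independent of $(U,b)$, then
$$\mathrm{KL}\big(\mathrm{Law}(U,\xi+b)\,\big|\,\gamma\otimes\mathcal N(0,I)\big)\le\mathrm{KL}(\mathrm{Law}(U)|\gamma)+\tfrac12\mathbb E|b|^2 .$$
This follows from the chain rule and convexity of $\mathrm{KL}$.

**Proposition 7.** Consider any process of the form
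$$X_n=F_n(X_{n-1})+B_n\xi_n+R_n^0,\qquad Y_n=HX_n+\eta_n.$$
Suppose its coefficients come from an admissible sequence adapted to its own observations. Suppose $R_n^0$ is $\mathcal F_{n-1}\vee\sigma(\xi_n,\upsilon_n)$-measurable and $\|R_n^0\|_2\le\bar R$ for all $n$. Then
$$\|W_2(\pi_n,\gamma_n)\|_2\le C(\bar R+\rho^n\Delta).$$

*Proof.* Using independent auxiliary randomness, we construct a process $U_n$ that is close to $X_n$ and whose conditional law is close to $\gamma_n$ in entropy. Write
$$b_n=X_n-U_n,\qquad q_n=\mathbb E|b_n|_*^2,\qquad h_n=\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(U_n|\mathcal Y_n)\,\big|\,\gamma_n\big).$$
Conditionally on $\mathcal Y_0$, take $U_0\sim\gamma_0$ optimally coupled with $X_0$. Then $h_0=0$ and $q_0\le C\Delta^2$.

Given $U_{n-1}$, apply (E1) conditionally on $\mathcal Y_{n-1}$. Put $U'=(1-t)U_{n-1}+tV$ and $b'=X_{n-1}-U'$. The expected conditional relative entropy of $U'$ is at most $(1-t)h_{n-1}$, and
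$$\mathbb E|b'|_*^2\le\alpha^{-1/2}q_{n-1}+Ct^2h_{n-1}.$$
Define $U_n=F_n(U')+B_n(\xi_n+W_nb')$. Then
$$b_n=(A_n-B_nW_n)b'+R_n^0,\qquad Y_n=HU_n+(\eta_n+Hb_n).$$
The first identity and (S) give $q_n\le\alpha\,\mathbb E|b'|_*^2+C\bar R^2$.

Conditionally on $\mathcal Y_{n-1}$, the pair $(U_n,Y_n)$ is an affine image of
$$(U',\ \xi_n+W_nb',\ \eta_n+Hb_n).$$
The same affine map sends $\gamma_{n-1}\otimes\mathcal N(0,I)\otimes\mathcal N(0,I)$ to the Kalman filter's joint law of state and observation. Conditioning that law on the observation $Y_n$ gives $\gamma_n$.

Now $\xi_n$ is independent of $(\mathcal Y_{n-1},U',b')$, and $\eta_n$ is independent of $(\mathcal Y_{n-1},U',b',\xi_n,b_n)$. Apply (E2) twice, then the data-processing inequality, then the chain rule. This yields
$$h_n\le(1-t)h_{n-1}+\tfrac12\mathbb E|W_nb'|^2+\tfrac12\mathbb E|Hb_n|^2 .$$
Combining the estimates,
$$h_n\le(1-t+Ct^2)h_{n-1}+Cq_{n-1}+C\bar R^2,\qquad q_n\le\sqrt\alpha\,q_{n-1}+Ct^2h_{n-1}+C\bar R^2 .$$
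Choose $\Lambda$ large and then $t$ small. After enlarging $\rho<1$,
$$h_n+\Lambda q_n\le\rho^2(h_{n-1}+\Lambda q_{n-1})+C\bar R^2 .$$
Finally, the triangle inequality and (E1) give $\mathbb EW_2^2(\pi_n,\gamma_n)\le C(q_n+h_n)$. ∎

For the actual signal, put
$$e_n^0=X_n-z_n,\qquad g_0^0=|e_0^0|,\qquad g_n^0=|B(X_{n-1})\xi_n|+|r_n|+|\eta_n|.$$
Then $\|g_n^0\|_p\le C(\sqrt p+\delta p)$, and
$$|e_n^0-\Psi_{n,G_n}(e^0_{n-1})|\le Cg_n^0,\qquad|\iota_n|\le C(|e_{n-1}^0|+g_n^0).\tag{6}$$
Let $R_n^0=X_n-F_n(X_{n-1})-B_n\xi_n$. For every event $E\in\mathcal F_{n-1}$, Taylor's formula gives
$$\|R_n^0\mathbf 1_E\|_2\le\ell\|e^0_{n-1}\mathbf 1_E\|_4^2+\ell\|e^0_{n-1}\mathbf 1_E\|_2+C\delta.\tag{7}$$

**Proof of Theorem 3.** By (G) and (6), $|e_n^0|\le\alpha|e_{n-1}^0|+Cg_n^0$. Therefore
$$\|e_n^0\|_p+\|\iota_n\|_p\le C(\sqrt p+\delta p).\tag{8}$$
By (7), Proposition 7 applies with $\bar R=C\kappa$. ∎

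## 5. An ensemble that tracks is close to the Gaussian filter

For an ensemble $x=(x^i)_{i=1}^N$, put
$$[x]^2=\frac1N\sum_i|x^i|^2,\qquad s(x)^2=\operatorname{tr}\operatorname{Cov}(x)=\frac1{2N^2}\sum_{i,j}|x^i-x^j|^2.$$
The spread $s$ is a seminorm, $s(x)\le[x]$, and
$$\|\operatorname{Cov}(x)-\operatorname{Cov}(x')\|\le(s(x)+s(x'))\,s(x-x').\tag{9}$$

**Lemma 8.** Let $x^i$ and $T_i$ be deterministic with $\|T_i\|_{HS}\le b$. Let $y^i=T_i\xi^i$ for independent standard Gaussians $\xi^i$. Put
$$E=\operatorname{Cov}(x+y)-\operatorname{Cov}(x)-\frac1N\sum_iT_iT_i^\top .$$
Then $\|E\|+|\operatorname{tr}E|\le(s(x)^2+b^2)\,\omega$, where $\|\omega\|_p\le C(\sqrt{p/N}+p/N)$ for all $p\ge1$.

*Proof.* We may center $x$. With $Q=N^{-1}\sum_ix^i(y^i)^\top$ and $\bar y=N^{-1}\sum_iy^i$,
$$E=Q+Q^\top+\frac1N\sum_i\big(y^i(y^i)^\top-T_iT_i^\top\big)-\bar y\bar y^\top .$$
The variables $Q$ (in Hilbert–Schmidt norm) and $\operatorname{tr}Q$ are Gaussian with $L^2$ norm at most $s(x)b/\sqrt N$. The variable $\bar y$ is Gaussian with $L^2$ norm at most $b/\sqrt N$. Their $L^p$ norms are at most $C\sqrt p$ times as large.

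For the remaining sum and its trace, use Bernstein's inequality in Hilbert space [22]. An average of $N$ independent centered vectors whose $k$-th moments are at most $k!M^k$ has $L^p$ norm at most $CM(\sqrt{p/N}+p/N)$. Here $M=Cb^2$. ∎

Write
$$e_n^i=v_n^i-z_n,\qquad s_n=s(v_n),\qquad P_n^N=\operatorname{Cov}(v_n),\qquad R_n^i=\hat v_n^i-F_n(v_{n-1}^i)-B_n\xi_n^i .$$
Let $g_0^i=1+|e_0^i|$. For $n\ge1$, with the convention $0/0=0$, let
$$g_n^i=1+|B_n\xi_n^i|+|B(v^i_{n-1})\xi_n^i|+|\eta_n^i|+\Big(\frac{|r_n^i|}{\delta}\Big)^{1/2}+\frac{|(B(v^i_{n-1})-B_n)\xi_n^i|}{\ell|e^i_{n-1}|}.$$
Here and below $1\le i\le N$. Given $\mathcal F_{n-1}$, the $g_n^i$ are independent and satisfy $\mathbb E[e^{c(g_n^i)^2}|\mathcal F_{n-1}]\le2$.

Since $\|D(F-F_n)(z_{n-1}+e)\|\le\ell|e|$, we have
$$|R_n^i|\le\kappa(|e_{n-1}^i|+g_n^i)^2,\qquad s(R_n)\le\kappa\Big(\max_i|e_{n-1}^i|+\max_ig_n^i\Big)(s_{n-1}+[g_n]).\tag{10}$$

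At step $n\ge1$, we apply Lemma 8 conditionally to the following ensembles:

* the linearized forecast $F_n(v^i_{n-1})+B_n\xi_n^i$;
* the analysis $(I-K_n^NH)\hat v_n^i+K_n^N\eta_n^i$, given the forecast;
* under (G), the images of $F(v^i_{n-1})+B(v_{n-1}^i)\xi_n^i$ under $I-GH$ and under $H$.

Let $\omega_n$ be the sum of the resulting variables $\omega$, and let $\omega_0$ come from the initial ensemble. The moment bound of Lemma 8 holds for $\omega_n$ conditionally on $\mathcal F_{n-1}$.

Put $Z_n=1+s_{n-1}+[g_n]+[(r_n^i)_i]$, with the conventions $s_{-1}=0$ and $r_0^i=R_0^i=0$.

**Lemma 9.** Almost surely,
$$\|K_n^N-K_n\|\le C\sum_{k=0}^n\rho^{n-k}Z_k^{10}\big(\omega_k+s(R_k)\big).\tag{11}$$

*Proof.* We have $\|K_k^N\|_{HS}\le s(\hat v_k)\le CZ_k$ and $s_k\le CZ_k^2$. Lemma 8 and (9) give
$$\|\hat P_k^N-A_kP^N_{k-1}A_k^\top-B_kB_k^\top\|\le CZ_k^2(\omega_k+s(R_k)),\qquad\|P_k^N-\mathcal A(\hat P_k^N)\|\le CZ_k^2\omega_k .$$
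By (2), it follows that $\|P_k^N-\mathcal R_k(P^N_{k-1})\|\le CZ_k^4(\omega_k+s(R_k))$.

As in the linear theory [5, 6], we telescope along the Riccati flow:
$$P_n^N-P_n=\mathcal R_{0,n}(P_0^N)-\mathcal R_{0,n}(P_0)+\sum_{k=1}^n\Big(\mathcal R_{k,n}(P_k^N)-\mathcal R_{k,n}\big(\mathcal R_k(P_{k-1}^N)\big)\Big).$$
Apply (3) to each term. Its two trace factors are at most $CZ_k^4$ and $CZ_k^2$. This bounds $\|P_n^N-P_n\|$ by the right side of (11). To finish, use $K_n^N-K_n=(\mathcal A(\hat P_n^N)-P_n)H^\top$ and the bound on $\|P_n^N-\mathcal A(\hat P_n^N)\|$. ∎

Fix $a>0$ such that $\rho e^{13a}<1$.

**Lemma 10.** Fix $n$. Suppose an event $\Omega$ satisfies
$$\big\|(|e_k^i|+|\iota_k|)\mathbf 1_\Omega\big\|_{48}\le Ce^{a(n-k)}\qquad(k\le n,\ 1\le i\le N).\tag{12}$$
Then $d_1(\mu_n^N,\gamma_n)\le C\theta+2\,\mathbb P(\Omega^c)^{1/2}$.

*Proof.* We use a synchronous coupling, as in [15]. Put $w_0^i=v_0^i$ and
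$$w_k^i=(I-K_kH)\big(F_k(w_{k-1}^i)+B_k\xi_k^i\big)+K_k(Y_k+\eta_k^i).$$
Given $\mathcal Y_n$, the $w_n^i$ are independent with law $\gamma_n$. Moreover,
$$v_k^i-w_k^i=M_k(v^i_{k-1}-w^i_{k-1})+(I-K_kH)R_k^i+(K_k^N-K_k)(Y_k+\eta_k^i-H\hat v_k^i).$$

By (10) and (12),
$$\|Z_k\mathbf 1_\Omega\|_{48}\le Ce^{a(n-k)},\qquad\|R_k^i\mathbf 1_\Omega\|_{24}\le C\kappa e^{2a(n-k)}.$$
Hölder's inequality in (11) then gives $\|(K_k^N-K_k)\mathbf 1_\Omega\|_4\le C\theta e^{12a(n-k)}$. Also,
$$|Y_k+\eta_k^i-H\hat v_k^i|\le C\big(|\iota_k|+|e^i_{k-1}|+(g_k^i)^2\big).$$
Lemma 6 now yields
$$\|(v_n^i-w_n^i)\mathbf 1_\Omega\|_2\le C\theta\sum_{k\le n}(\rho e^{13a})^{n-k}\le C\theta .$$
For every test function $f$, we have $\|N^{-1}\sum_if(w_n^i)-\gamma_n(f)\|_2\le N^{-1/2}$. The lemma follows. ∎

To verify (12), we use the exact recursion
$$e_n^i=\Psi_{n,K_n^N}(e_{n-1}^i)+y_n^i+(K_n^N-G_n)\iota_n,\tag{13}$$
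where $y_n^i=(I-K_n^NH)\big(B(v^i_{n-1})\xi_n^i+r_n^i\big)+K_n^N\eta_n^i$.

## 6. Proofs of Theorem 1 and Corollary 4

Let $\rho_1=(1+\rho)/2$. Choose $c_2\le1$ so that the factor in (5) is at most $\rho_1$ whenever
$$\|K-K_n\|\le c_2\quad\text{and}\quad\ell\max(|e|,|e'|)\le c_2.$$
We will choose a small constant $c_1\le1$. In the pathwise estimates below, $C$ does not depend on $c_1$.

**Step 1: the signal.** Let $T=\min\{k:\kappa g_k^0>c_1\}$. Markov's inequality with $p=c/\kappa^2$ gives
$$\mathbb P(T\le n)\le C(n+1)e^{-c/\kappa^2}.$$
We claim that, for $k<T$,
$$|e_k^0|+|\iota_k|\le C\sum_{j\le k}\rho_1^{k-j}g_j^0,\qquad\text{and hence}\qquad\kappa(|e_k^0|+|\iota_k|)\le Cc_1.\tag{14}$$
Suppose this holds before time $k$. By (6), $\ell|K_k\iota_k|\le Cc_1\le c_0$, so $G_k=K_k$. Also $\ell|e_{k-1}^0|\le Cc_1\le c_2$. Then (5) and (6) give
$$|e_k^0|_{(k)}\le\rho_1|e_{k-1}^0|_{(k-1)}+Cg_k^0.$$
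Iterating this inequality and using (6) proves (14) at time $k$.

**Step 2: the true filter.** Define a modified model by $(X_0',Y_0')=(X_0,Y_0)$ and
$$X_k'=F_k'(X'_{k-1})+B_k'\xi_k+R_k^0\mathbf 1\{k\le T\},\qquad Y_k'=HX_k'+\eta_k.$$
The primed coefficients are computed from $Y'$ by the same rule as before. The two models agree through time $T$. By (7), (14) and Proposition 7,
$$\mathsf w:=\|W_2(\pi_n',\gamma_n')\|_2\le C(\kappa+\rho^n\Delta).$$

Fix a test function $f$. Write $D(Y)=\pi_n(f)-\gamma_n(f)$ as a function of the data $Y=(Y_0,\dots,Y_n)$, with $|D|\le2$. Put $\beta=\mathbb P(T<n)$. Then
$$\mathbb ED(Y)^2=\mathbb E\big[D(Y)\big(f(Y;X_n)-\gamma_n(f)\big)\big].$$
Replacing all variables on the right by their primed versions changes the expectation by at most $8\beta$. Conditioning on $Y'$ then gives
$$\|D(Y)\|_2^2\le\|D(Y')\|_2\,\mathsf w+8\beta\le\big(\|D(Y)\|_2+2\sqrt\beta\big)\mathsf w+8\beta .$$
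Therefore
$$d_1(\pi_n,\gamma_n)\le C\big(\kappa+\rho^n\Delta+\sqrt\beta\big).\tag{15}$$

**Step 3: the ensemble.** Let $\Omega$ be the event that $T>n$ and that, for all $k\le n$,
$$\omega_k\le c_1,\qquad[g_k]\le C_1,\qquad\kappa\max_ig_k^i\le c_1 .$$
For a large constant $C_1$, Lemma 8 with $p=cN$ and the sub-Gaussian bounds give
$$\mathbb P(\Omega^c)\le C(n+1)\big(Ne^{-c/\kappa^2}+e^{-cN}\big).$$
On $\Omega$ we have $|r_k^i|\le\delta(g_k^i)^2\le g_k^i$.

We show by induction that $\|K_j^N-K_j\|\le c_2$ on $\Omega$ for $1\le j\le n$. Suppose this holds for $1\le j\le k$, where $0\le k<n$. Then $|y_j^i|\le Cg_j^i$ for these $j$. Apply (5) and (13) successively, as in Step 1. For $j\le k$ this gives
$$|e_j^i|\le C\sum_{l\le j}\rho_1^{j-l}(g_l^i+|\iota_l|),\qquad\kappa|e_j^i|\le Cc_1\le c_2.\tag{16}$$

Next apply (5) and (13) to the differences $e_j^i-e_j^{i'}$, in which the term containing $\iota_j$ cancels. Taking the root mean square over pairs gives
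$$s_j\le C\sum_{l\le j}\rho_1^{j-l}[g_l]\le C\qquad(j\le k).$$
Thus $Z_j\le C$ for $j\le k+1$. By (10), also $s(R_j)\le Cc_1$ for $j\le k+1$. Lemma 9 gives $\|K_{k+1}^N-K_{k+1}\|\le Cc_1\le c_2$ for small $c_1$, which closes the induction.

Hence (16) holds on $\Omega$ for all $j\le n$. Together with (14), it implies (12). Lemma 10 and (15) now prove Theorem 1. ∎

**Proof of Corollary 4.** Take a restart time $k$ as the new origin, with initial information $\mathcal Y_k$, initial mean $z_k$ and $P_0=0$. By (8), hypothesis (R) holds with a larger $L$ that does not depend on $k$, and $\Delta\le C$.

The older ensemble has age between $n_0$ and $2n_0$. Apply Theorem 1. We have $\rho^{n_0}\le\theta$, and the restriction on $N$ gives $n_0(Ne^{-c/\kappa^2}+e^{-cN})\le C\theta^2$. ∎

## 7. Proof of Theorem 2

Over infinite time, large deviations will occur, and we must show that the EnKF recovers from them. The starting point is that the Kalman gain minimizes the analysis covariance. As a result, the ensemble spread is controlled even when the ensemble is far from the signal.

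Call a nonnegative adapted sequence $(t_n)$ *tame* if $\mathbb E[t_n^p|\mathcal F_{n-1}]\le C_p$ for every $p$. Sums and products of tame sequences are tame. We write $t_n$ for a tame sequence that may change from line to line. With this notation,
$$\omega_n+[(r_n^i)_i]\le\theta t_n,\qquad Z_n\le t_n(1+s_{n-1}).$$

**Step 1: the spread.** The map $(I-GH)F$ is $\alpha$-Lipschitz, so $s((I-GH)F(v_{n-1}))\le\alpha s_{n-1}$. Apply Lemma 8, and then add the remainders $r_n^i$ using (9) and the triangle inequality for $s$. This gives
$$\operatorname{tr}\mathcal J(G,\hat P_n^N)\le\alpha^2s_{n-1}^2+\sigma^2+\theta t_n(1+s_{n-1}^2),\tag{17}$$
$$\lambda_{\min}(H\hat P_n^NH^\top)\ge\lambda-\theta t_n(1+s_{n-1}^2).\tag{18}$$
Lemma 8 for the analysis step gives $s_n^2\le(1+\omega_n)\operatorname{tr}\mathcal A(\hat P_n^N)$. By (1) and (17),
$$s_n^2\le\alpha^2s_{n-1}^2+\sigma^2+\theta t_n(1+s_{n-1}^2).\tag{19}$$
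For $1\le p\le48$ and small $\theta$, the conditional $L^p$ norm of the right side is at most $\alpha s_{n-1}^2+C$. Convexity gives
$$\mathbb E[s_n^{2p}|\mathcal F_{n-1}]\le\alpha s_{n-1}^{2p}+C,\qquad\sup_n\|s_n\|_{96}\le C.\tag{20}$$

**Step 2: contraction with a random defect.** Fix a tame sequence $t_n$ large enough for the estimates of this step. Put
$$u_n=\theta t_n(1+s_{n-1})^{10},\qquad\zeta_n=\rho^n+\sum_{k=0}^n\rho^{n-k}u_k .$$

Suppose first that $\ell=0$. Then $R_n^i=r_n^i$, so (11) gives $\|K_n^N-K_n\|\le C\zeta_n$. By (5), $\Psi_{n,K_n^N}$ has Lipschitz constant at most $\rho+C\zeta_n$ from $|\cdot|_{(n-1)}$ to $|\cdot|_{(n)}$.

Suppose instead that (A) holds, and put $S^2=\sigma^2/(1-\alpha^2)$. Iterating (19) gives $s_n^2\le S^2+C\zeta_n$. Hence (17) gives $\operatorname{tr}\mathcal J(G,\hat P_n^N)\le S^2+C\zeta_n$. By (1),
$$\big(1+\lambda_{\min}(H\hat P_n^NH^\top)\big)\|K_n^N-G\|^2\le\operatorname{tr}\mathcal J(G,\hat P_n^N).$$
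In particular, $\|K_n^N-G\|^2\le t_n(1+s_{n-1}^2)$. Use this to absorb the error term in (18) into $u_n$. We obtain
$$(1+\lambda)\|K_n^N-G\|^2\le S^2+C\zeta_n.$$
By (A), the Euclidean Lipschitz constant of $\Psi_{n,K_n^N}$ is at most
$$\alpha+\|K_n^N-G\|\sup_x\|H\,DF(x)\|\le1-\frac1L+C\sqrt{\zeta_n}\le1-\frac1{2L}+C\zeta_n .$$

In either case, fix $i$ and let $x_k$ be the corresponding norm of $e_k^i$. By (13), there is a constant $\rho_2\in(0,1)$ such that
$$x_k\le(\rho_2+C\zeta_k)x_{k-1}+\chi_k,\tag{21}$$
where $\chi_0=x_0$ and $\chi_k=CZ_k((g_k^i)^2+|\iota_k|)$. By (8) and (20), $\|\chi_k\|_{48}\le C$.

**Step 3: an event looking backward from time $n$.** For a small constant $a'\le1$, let
$$\Omega=\Big\{\sum_{k=j}^nu_k\le a'(n-j+1)\ \text{ for all }0\le j\le n\Big\}.$$
This event allows large deviations in the distant past. On $\Omega$, summing the geometric series gives
$$\sum_{l=j+1}^n\zeta_l\le C+C\sum_{k=j+1}^nu_k+C\sum_{k\le j}\rho^{j-k}u_k\le C+Ca'(n-j).$$
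Iterating (21) and using $1+x\le e^x$, we find that on $\Omega$, for $k\le n$,
$$x_k\le C\sum_{j\le k}\rho_2^{k-j}e^{Ca'(n-j)}\chi_j .$$
Choose $a'$ so that $Ca'\le a$ and $\rho_2e^{Ca'}<1$. With (8), this proves (12).

**Step 4: the probability of $\Omega$.** Put $f_k=1+t_k^2+s_k^{20}$ and $D_k=f_k-\mathbb E[f_k|\mathcal F_{k-1}]$. Set both equal to zero for $k<0$. Then $u_k\le C\theta(f_k+f_{k-1})$. By (20),
$$f_k\le\alpha f_{k-1}+C+D_k,\qquad\|f_k\|_2+\|D_k\|_2\le C .$$
Summing over the last $j$ indices gives
$$\frac{1-\alpha}j\sum_{k=n-j+1}^nf_k\le C+\frac1j\Big(f_{n-j}+\Big|\sum_{k=n-j+1}^nD_k\Big|\Big).$$
The $D_k$ are martingale differences, so the last term has $L^2$ norm at most $Cj^{-1/2}$. This is summable over dyadic $j$. Rounding a general $j$ up to a power of two gives
$$\Big\|\sup_{j\ge1}\frac1j\sum_{k=n-j+1}^nf_k\Big\|_2\le C,$$
uniformly in $n$. Chebyshev's inequality yields $\mathbb P(\Omega^c)\le C\theta^2$.

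Lemma 10 now gives $d_1(\mu_n^N,\gamma_n)\le C\theta$ for every $n$. Theorem 3 completes the proof. ∎

## 8. Proof of Theorem 5

We return to the original units. Take $d=m=1$, $B=H=G=1$, $z_0=0$ and $r=\tilde r=0$. Conditions (S) and (G) hold with any $\alpha\in(0,1)$.

### Part 1: the rate

Let $F(x)=x+\frac14(1-\cos x)$, $X_0\sim\mathcal N(0,\varepsilon^2)$ and $P_0=1$. Here $\sigma=\lambda=1$ and $\sup|F'|=\frac54<\sqrt2$, so (A) holds for small $\alpha$ and large $L$.

The characteristic function of $X_1/\varepsilon$ is
$$\phi(t)=e^{-t^2}\Big(1+\frac{i\varepsilon}8t(1-t^2)\Big)+O(\varepsilon^2)\qquad(|t|\le1).$$
Its variance is $2+O(\varepsilon^2)$. The $\hat v_1^i$ are independent copies of $X_1$, so $\|K_1^N-\frac23\|_2\le C(\varepsilon^2+N^{-1/2})$.

For $f(x)=\sin(x/\varepsilon)$, we obtain
$$\mathbb E\mu_1^N(f)=\operatorname{Im}\big[\phi(\tfrac13)\phi(\tfrac23)e^{-4/9}\big]+O(\varepsilon^2+N^{-1/2})=\frac\varepsilon{12e}+O(\varepsilon^2+N^{-1/2}).$$
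On the other hand, $\mathbb E\pi_1(f)=\operatorname{Im}\phi(1)=O(\varepsilon^2)$. Hence $d_\varepsilon\ge c\varepsilon-CN^{-1/2}$ for small $\varepsilon$.

Now condition on everything except the $\eta_1^i$. On the event $\{K_1^N\ge\frac12\}$, whose probability is bounded below, the conditional variance of $\mu_1^N(f)$ is at least $c/N$. Hence $d_\varepsilon\ge cN^{-1/2}$. A suitable convex combination of the two bounds proves the claim.

### Part 2: the horizon

The mechanism is a missed transition between two stable states, familiar from numerical work such as [23].

Let $X_0=0$ and $P_0=0$. Choose a smooth $F:\mathbb R\to[0,100]$ with
$$F=0\ \text{ on }\ \mathcal I=[-1,70],\qquad F=100\ \text{ outside }\ (-1.001,\,70.001).$$
Let $N=\lceil\varepsilon^{-3}\rceil$ and $n_*=\lceil e^{0.503/\varepsilon^2}\rceil$. Call $\varepsilon\xi_n,\varepsilon\eta_n,\varepsilon\xi_n^i,\varepsilon\eta_n^i$ the *noises at time $n$*. With probability tending to one, the following statements hold up to time $n_*$.

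**(a)** Every noise has modulus at most $1.1$. The failure probability is at most $Cn_*Ne^{-0.605/\varepsilon^2}$.

**(b)** If $\varepsilon\xi_n<-1$, then all other noises at times $n-1$ and $n$ have modulus at most $0.1$. The failure probability is at most $Cn_*Ne^{-0.505/\varepsilon^2}$.

**(c)** We always have $K_n^N\ge0.45$. If the ensemble at time $n-1$ lies in $\mathcal I$, then also $K_n^N\le0.55$.

Indeed, given the past, $N\hat P_n^N/\varepsilon^2$ is a noncentral $\chi^2_{N-1}$ variable. It stochastically dominates a central one, and it is central when the ensemble lies in $\mathcal I$. The failure probability is at most $Cn_*e^{-cN}$.

**(d)** The signal visits $[99,101]$.

From any state, one step reaches $\mathcal I\cup[70.001,\infty)$ with probability at least $\mathbb P(\varepsilon\xi>0.001)$. From there, one step reaches $\{F=100\}$ with probability at least $\mathbb P(\varepsilon\xi<-1.001)$. A third step reaches $[99,101]$ with probability at least $\frac12$. For small $\varepsilon$, the product exceeds $e^{-0.502/\varepsilon^2}$, and there are $\lfloor n_*/3\rfloor$ trials.

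Work on this event. By (a) and (d), $X_{n_*}\ge98.9$. We show by induction that *whenever $X_n\notin[-1,3]$, the whole ensemble at time $n$ lies in $\mathcal I$.*

Suppose $X_n\notin[-1,3]$. We first check that the ensemble at time $n-1$ lies in $\mathcal I$. This is clear if $n=1$, and follows from the induction hypothesis if $X_{n-1}\notin[-1,3]$. Otherwise $X_n=\varepsilon\xi_n$, so (a) forces $\varepsilon\xi_n<-1$. By (b), $X_{n-1}\in[-0.1,3]$, and by (b) and (c),
$$-0.3\le v_{n-1}^i\le0.55\cdot100.1+3.2<70 .$$

It follows that, for some $K\in[0.45,0.55]$,
$$v_n^i=(1-K)\varepsilon\xi_n^i+K(X_n+\varepsilon\eta_n+\varepsilon\eta_n^i).$$
If $X_n<-1$, then $\varepsilon\xi_n<-1$, and (a) and (b) give $v_n^i\in[-0.8,0.1]$. If $X_n>3$, then (a) gives $v_n^i\in[-0.7,58]$. This completes the induction.

At time $n_*$, the signal is therefore at least $98.9$ while every member is at most $70$. Take a $1$-Lipschitz function $f$ with values in $[-1,1]$, equal to $-1$ below $70$ and to $1$ above $72$. Then $\mathbb E[\pi_{n_*}(f)-\mu_{n_*}^N(f)]\to2$. ∎

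## 9. Examples

In this section the constants may depend on the model.

### The diffusions of [1]

Let $du=f(u)\,dt+\varepsilon\,dw$, with $Df$ bounded and Lipschitz. Sample it at any fixed interval $h$, and let $F$ be the deterministic time-$h$ flow.

Linearize about the deterministic path from $x$. The first-order term is $\varepsilon$ times a centered Gaussian vector whose covariance $Q(x)$ is bounded, Lipschitz and uniformly positive definite. Put $B=Q^{1/2}$. Gronwall's inequality gives $|r|\le C\varepsilon\sup_{t\le h}|w_t|^2$. Thus, for Gaussian initial data of width $O(\varepsilon)$, (R) and (S) hold with $\delta=O(\varepsilon)$.

Take $H=\nu^{-1}I$, so that the observation noise has size $\nu\varepsilon$. Then (G) holds with $G=\nu I$, and Theorem 1 applies for every $h$ and $\nu$.

Moreover $\sigma=O(\nu)$, $\|H\,DF\|=O(\nu^{-1})$ and $\lambda\ge c\nu^{-2}$. Hence (A), and so Theorem 2, holds when $\nu$ is below a threshold independent of $\varepsilon$ and $N$. This includes the double-well drift of [1].

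### Partial observations

Let $\Pi$ be an orthogonal projection of rank $m$, and put $\Pi^\perp=I-\Pi$. Suppose
$$\sup_x\|\Pi^\perp DF(x)\Pi^\perp\|<1.\tag{22}$$
Take $H=\nu^{-1}\Pi$ and $B=\Pi+B^\perp$, where $B^\perp=\Pi^\perp B^\perp\Pi^\perp$ is constant and may vanish.

Use the norm $(M^2|\Pi u|^2+|\Pi^\perp u|^2)^{1/2}$ with $M$ large. In this norm, $\Pi^\perp DF$ is a uniform contraction. So (G) holds with $G=\nu\Pi$, and (S) holds with $W=\Pi\,DF$.

The fraction in (A) is at most $C(\|B^\perp\|_{HS}+\nu)$. Thus (A) holds when these two noise ratios are below a fixed threshold.

### Lorenz models

Consider Lorenz-63 with only its first coordinate observed. Alternatively, consider Lorenz-96 with $d\ge6$ divisible by $3$ and every third coordinate unobserved. In both cases, the vector field $f$ satisfies $\langle u,Df(x)u\rangle\le-|u|^2$ for all unobserved directions $u$.

Let $\varphi_h$ be the flow, and use the forecast map $F=\varphi_h\circ\psi$. Here $\psi$ is a smooth, bounded, coordinatewise cutoff with derivative in $[0,1]$, equal to the identity on a large cube. Then
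$$\|\Pi^\perp DF\,\Pi^\perp\|\le1-h+O(h^2),$$
so (22) holds for any sufficiently small fixed $h$.

The signal itself needs no cutoff. Let $X_n=\varphi_h(X_{n-1})+\varepsilon B\xi_n$, started from a Gaussian of width $O(\varepsilon)$ centered in the absorbing ball. Dissipativity gives $|X_n|\le R+\varepsilon\Gamma_n$, with $R$ independent of $h$ and $\Gamma_n$ sub-Gaussian uniformly in $n$. If the cube contains the ball of radius $R+1$, then
$$|r_n|\le C\varepsilon^{-1}(1+\varepsilon\Gamma_n)\mathbf 1\{\varepsilon\Gamma_n>1\}\le C\varepsilon\Gamma_n^2 .$$
Hence $\delta=O(\varepsilon)$.

For these partially observed chaotic systems, with the correct Gaussian prior and noise ratios satisfying (A), the EnKF without inflation therefore obeys
$$\sup_{n\ge0}\,d_\varepsilon(\mu_n^N,\pi_n)\le C\big(\varepsilon+N^{-1/2}\big).$$
For arbitrary fixed noise ratios, Theorem 1 and Corollary 4 apply.

## References

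1. K. Law, H. Tembine, R. Tempone. Deterministic mean-field ensemble Kalman filtering. arXiv:1409.0628.
2. J. Carrillo, F. Hoffmann, A. Stuart, U. Vaes. The mean-field ensemble Kalman filter: near-Gaussian setting. *SIAM J. Numer. Anal.* 62 (2024).
3. E. Calvello, P. Monmarché, A. Stuart, U. Vaes. Accuracy of the ensemble Kalman filter in the near-linear setting. *SIAM J. Numer. Anal.* 64 (2026).
4. P. Del Moral, J. Tugaut. On the stability and the uniform propagation of chaos properties of ensemble Kalman–Bucy filters. *Ann. Appl. Probab.* 28 (2018).
5. P. Del Moral, E. Horton. A theoretical analysis of one-dimensional discrete generation ensemble Kalman particle filters. *Ann. Appl. Probab.* 33 (2023).
6. P. Del Moral, B. Nasri, B. Rémillard. Fluctuations and long-time stability of multivariate ensemble Kalman filters. arXiv:2601.17392.
7. X. Cheng, D. Sanz-Alonso, N. Waniorek. Time-uniform accuracy of ensemble Kalman filters with localization. arXiv:2609.23927.
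8. F. Hoffmann, S. Park, A. Stuart. Large-time behavior and accuracy of the mean-field ensemble Kalman filter in the linear detectable setting. arXiv:2606.07729.
9. D. Kelly, K. Law, A. Stuart. Well-posedness and accuracy of the ensemble Kalman filter in discrete and continuous time. *Nonlinearity* 27 (2014).
10. J. de Wiljes, S. Reich, W. Stannat. Long-time stability and accuracy of the ensemble Kalman–Bucy filter for fully observed processes and small measurement noise. *SIAM J. Appl. Dyn. Syst.* 17 (2018).
11. D. Sanz-Alonso, N. Waniorek. Long-time accuracy of ensemble Kalman filters for chaotic and machine-learned dynamical systems. arXiv:2412.14318.
12. J. Picard. Efficiency of the extended Kalman filter for nonlinear systems with small noise. *SIAM J. Appl. Math.* 51 (1991).
13. D. Paulin, A. Jasra, D. Crisan, A. Beskos. Optimization based methods for partially observed chaotic systems. arXiv:1702.02484.
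14. D. Sanz-Alonso, A. Stuart. Long-time asymptotics of the filtering distribution for partially observed chaotic dynamical systems. arXiv:1411.6510.
15. F. Le Gland, V. Monbet, V.-D. Tran. Large sample asymptotics for the ensemble Kalman filter. In *The Oxford Handbook of Nonlinear Filtering* (2011).
16. B. Anderson, J. Moore. Detectability and stabilizability of time-varying discrete-time linear systems. *SIAM J. Control Optim.* 19 (1981).
17. J. Clark, D. Ocone, C. Coumarbatch. Relative entropy and error bounds for filtering of Markov processes. *Math. Control Signals Systems* 12 (1999).
18. V. Feldman, I. Mironov, K. Talwar, A. Thakurta. Privacy amplification by iteration. *FOCS* (2018). See also J. Altschuler, S. Chewi, Shifted composition I: Harnack and reverse transport inequalities (2023).
19. M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6 (1996).
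20. R. McCann. A convexity principle for interacting gases. *Adv. Math.* 128 (1997).
21. C. Villani. *Optimal Transport: Old and New.* Springer (2009).
22. I. Pinelis, A. Sakhanenko. Remarks on inequalities for large deviation probabilities. *Theory Probab. Appl.* 30 (1986).
23. R. Miller, M. Ghil, F. Gauthiez. Advanced data assimilation in strongly nonlinear dynamical systems. *J. Atmos. Sci.* 51 (1994).
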